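\documentclass{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Short Proofs of Gaussian Suboptimality and of the Stability Threshold for Z-Interference Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Costa, Nair, Ng and Wang conjectured that Gaussian inputs maximize an entropy functional arising from the Gaussian Z-interference channel.
Liu disproved the conjecture and found the variance at which the Gaussian stationary point loses stability.
We give simpler proofs of these results.
The conjecture is refuted by an explicit pair of inputs, one supported on an interval and the other taking two values.
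Three one-line entropy bounds evaluate this pair, with no asymptotic expansion and no continuity argument, and they cover a wider range of parameters.
Both sides of the stability threshold are then derived from one two-sided estimate of relative entropy.
\end{abstract}

\section{Introduction}
The capacity region of the two-user interference channel is unknown, even when the noise is Gaussian and only one receiver suffers interference.
This special case, the Gaussian Z-interference channel, can be written as \cite{costa85}\cite{cnnw}
\begin{align}
Y_1&=X_1+Z_1;\\
Y_2&=X_1+X_2+Z_1+Z_2,
\end{align}
with independent inputs $X_1,X_2$ and noises $Z_i\sim\mathcal{N}(0,N_iI)$ in $\mathbb{R}^d$.
Three earlier results form the background:
\begin{itemize}
\item The multi-letter version of the Han-Kobayashi (HK) inner bound \cite{hk} is tight.
\item With Gaussian inputs, several letters do no better than one \cite{nairng}. Optimality of Gaussian inputs in every dimension would therefore determine the capacity region.
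\item In related problems, perturbations along Hermite polynomials can improve on Gaussian inputs \cite{az}.
\end{itemize}
For independent $X$ and $Y$, put
\begin{align}
\Psi(X,Y):=u\,h(X+Y+Z_2)+h(X)-(1+u)\,h(X+Z_2).
\end{align}
The following statement was put forward as a sufficient condition for Gaussian optimality in the HK bound (see also \cite{gnn}).

\begin{conjecture}[Costa, Nair, Ng and Wang \cite{cnnw}]\label{conj}
Let $u,N_1,N_2\ge0$ and $\Sigma_1,A_2\succeq0$. Among independent $X_1,X_2$ with $\mathbb{E}[X_2X_2^\top]\preceq A_2$, a Gaussian pair maximizes
\begin{align}
\Psi(X_1+Z_1,X_2)-\tr(\Sigma_1\mathbb{E}[X_1X_1^\top]).
\label{obj}
\end{align}
\end{conjecture}

The main result of Liu \cite{liu} is that Conjecture~\ref{conj} is false.
Liu also showed that the Gaussian stationary point loses stability when the variance of $X_1+Z_1$ passes
\begin{align}
K_*:=\frac{N_2}{(1+u)^{1/3}-1}.
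\end{align}
(For this part, \cite{liu} scales the variables so that $N_2=u$.)
In this paper we reprove both statements in full, using no result of \cite{liu}:
\begin{itemize}
\item We exhibit inputs for which \eqref{obj} is positive, at parameters where every Gaussian $X_2$ makes it nonpositive (Section~\ref{sec_onoff}). This contains \cite[Lemma~2 and Theorem~1]{liu} and is by itself a complete disproof of the conjecture.
Comparing signs and spreading $X_1$ widely are ideas from \cite{liu}.
There the order $t$ terms of an entropy expansion cancel, and the gain has order $t^{3/2}$. Extracting it takes a fourth-order Taylor expansion under tail and derivative assumptions, and a further argument is needed for $N_1>0$.
Here an on-off input gains $t\ln(1/t)$ against a loss of $O(t)$, so crude bounds suffice.
The efficiency of rare pulses is familiar from Verd\'u's capacity per unit cost \cite{verdu}; see also \cite{gkm} on the suboptimality of Gaussian inputs in non-Gaussian noise.
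\item Above $K_*$, we improve on the Gaussian pair by giving the two inputs small independent summands of opposite skewness (Section~\ref{sec_skew}). This contains \cite[Theorem~2 and Corollary~1]{liu}.
Hermite coordinates and opposite cubic perturbations are due to Abbe and Zheng \cite{az} and also underlie \cite{liu}. Controlling non-Gaussianness by matching moments appears in \cite{wv}.
Our construction dispenses with the series of Gaussian derivatives with shrinking variances used in \cite{liu}, and with the limit in those variances.
\item Below $K_*$, the same lemma gives local optimality in every dimension (Section~\ref{sec_local}), which is \cite[Theorem~6]{liu}.
We use Hermite coordinates as in \cite{liu}, but one algebraic identity replaces the matrix alignment and compactness arguments.
\end{itemize}
Section~\ref{sec_app} records the consequence for the HK bound under constant power control.

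{\bf Notation.}
All random variables have finite second moments, and the summands in any sum are independent.
Entropies are in nats.
We write $\gamma_K$ for the density of $\mathcal{N}(0,K)$, and $G_K$ for a variable with this law, drawn afresh at each occurrence.
Relative entropy is $D(\cdot\|\cdot)$.
If a real $X$ has an absolutely continuous density $p$, its Fisher information is $J(X)=\int_{p>0}(p')^2/p$; otherwise $J(X)=\infty$.

\section{Gaussian Suboptimality via On-Off Signaling}\label{sec_onoff}
In this section $d=1$. We need two classical facts \cite{stam}\cite{barron}\cite{rioul}.
First, $J(X+W)\le J(X)$ for independent $X$ and $W$.
Second, if $h(X)$ is finite, de Bruijn's identity says that $h(X+G_t)-h(X)=\frac12\int_0^tJ(X+G_s)\,ds$.
The integrand is thus nonnegative, nonincreasing and at most $J(X)$, which gives the following.

\begin{lemma}\label{lem_heat}
If $h(X)$ is finite, then $t\mapsto h(X+G_t)$ is nondecreasing and concave on $[0,\infty)$, and $h(X+G_t)\le h(X)+\frac t2J(X)$.
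\end{lemma}

\begin{theorem}\label{thm_main}
Let $N_1\ge0$ and $u,N_2,A_2>0$, with $uA_2\le N_2$.
If $X_2$ is Gaussian and $\mathbb{E}[X_2^2]\le A_2$, then $\Psi(X_1+Z_1,X_2)\le0$ for every $X_1$.
On the other hand, some pair with $\mathbb{E}[X_2^2]=A_2$ makes \eqref{obj} strictly positive for all sufficiently small $\Sigma_1\ge0$.
In particular, Conjecture~\ref{conj} is false.
\end{theorem}
\begin{proof}
Let $X_2$ be Gaussian with variance $v\le A_2$, and put $\varphi(t):=h(X_1+Z_1+G_t)$.
If $\varphi(0)=-\infty$ there is nothing to prove. Otherwise Lemma~\ref{lem_heat} gives
\begin{align}
\Psi(X_1+Z_1,X_2)
&=u[\varphi(N_2+v)-\varphi(N_2)]-[\varphi(N_2)-\varphi(0)]
\nonumber\\
&\le\Big(\frac{uv}{N_2}-1\Big)[\varphi(N_2)-\varphi(0)]\le0.
\end{align}

For the second claim take $w>\sqrt{A_2}$, and let
\begin{align}
X_1\sim\frac2w\sin^2\Big(\frac{\pi x}{w}\Big)\mathbf{1}_{[0,w]}(x),
\qquad
X_2=\begin{cases}w&\text{with probability }A_2/w^2,\\0&\text{otherwise.}\end{cases}
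\label{pair}
\end{align}
Then $\mathbb{E}[X_2^2]=A_2$ and $J(X_1)=\frac{8\pi^2}{w^3}\int_0^w\cos^2(\frac{\pi x}{w})\,dx=4\pi^2/w^2$.
The intervals $(0,w)$ and $(w,2w)$ are disjoint, so $h(X_1+X_2)=h(X_1)+H(X_2)$, where $H$ is Shannon entropy.
Since adding noise cannot decrease entropy, this and Lemma~\ref{lem_heat} give
\begin{align}
h(X_1+X_2+Z_1+Z_2)&\ge h(X_1)+\frac{A_2}{w^2}\ln\frac{w^2}{A_2};\\
h(X_1+Z_1)&\ge h(X_1);\\
h(X_1+Z_1+Z_2)&\le h(X_1)+\frac{2\pi^2(N_1+N_2)}{w^2}.
\end{align}
Combining these with weights $u$, $1$ and $-(1+u)$, we obtain
\begin{align}
\Psi(X_1+Z_1,X_2)\ge\frac1{w^2}\Big[uA_2\ln\frac{w^2}{A_2}-2\pi^2(1+u)(N_1+N_2)\Big],
\label{gain}
\end{align}
which is positive for large $w$.
Fix such a $w$. As $\mathbb{E}[X_1^2]\le w^2$, \eqref{obj} is positive for all small $\Sigma_1$.
\end{proof}

\begin{remark}
The statement of \cite[Theorem~1]{liu} is the case $u=N_1=1$, for some unspecified $N_2=A_2$ and $\Sigma_1>0$.
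Here every value of $N_2=A_2$ works. For example, since $8\pi^2<79$, one may take $u=N_1=N_2=A_2=1$, $w=e^{40}$ and $\Sigma_1=w^{-4}$.
The case $u=1$, $N_1=\Sigma_1=0$, $N_2=A_2$ is \cite[Lemma~2]{liu}. The supremum over Gaussian $X_2$ is then exactly $0$, because $\Psi(G_K,G_{A_2})\to0$ as $K\to\infty$.
\end{remark}

\section{Gaussian Suboptimality via Skewed Summands}\label{sec_skew}
We now turn to the threshold $K_*$.
Say that $X$ is \emph{$\eta$-close} to $\gamma_K$ if its density lies between $(1-\eta)\gamma_K$ and $(1+\eta)\gamma_K$.
For such $X$ define, in multi-index notation,
\begin{align}
m(t):=e^{-t^\top Kt/2}\,\mathbb{E}[e^{t^\top X}]=\sum_\alpha m_\alpha\frac{t^\alpha}{\alpha!}.
\end{align}
Three rules follow at once from the definitions:
\begin{itemize}
\item $X+G_{K'}$ is $\eta$-close to $\gamma_{K+K'}$, with the same function $m(t)$.
\item $\epsilon X$ is $\eta$-close to $\gamma_{\epsilon^2K}$, with function $m(\epsilon t)$.
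\item If $X'$ is $\eta$-close to $\gamma_{K'}$ and $\eta\le1$, then $X+X'$ is $3\eta$-close to $\gamma_{K+K'}$, and the two functions $m$ multiply.
\end{itemize}

\begin{lemma}\label{lem_two}
Let $X$ be $\eta$-close to $\gamma_K$, where $\eta<1$ and $K=\diag(k_1,\dots,k_d)$. Then
\begin{align}
\frac{Q}{2(1+\eta)}\le D(X\|\gamma_K)\le\frac{Q}{2(1-\eta)},
\qquad\text{where}\quad
Q:=\sum_{\alpha\ne0}\frac{m_\alpha^2}{\alpha!\,k^\alpha}\le\eta^2.
\end{align}
\end{lemma}
\begin{proof}
Write the density as $(1+f)\gamma_K$, with $|f|\le\eta$ and $\int f\gamma_K=0$.
By Taylor's theorem, $(1+f)\ln(1+f)-f=f^2/(2\xi)$ with $|\xi-1|\le\eta$.
Integration gives all the inequalities with $\int f^2\gamma_K$ in place of $Q$.
The Hermite polynomials, defined by $e^{t^\top x-t^\top Kt/2}=\sum_\alpha P_\alpha(x)t^\alpha/\alpha!$, form an orthogonal basis of $L^2(\gamma_K)$ with squared norms $\alpha!\,k^\alpha$.
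For $\alpha\neq0$ we have $m_\alpha=\mathbb{E}[P_\alpha(X)]=\int fP_\alpha\gamma_K$, so $\int f^2\gamma_K=Q$ by Parseval's identity.
\end{proof}

To pass from relative entropy to entropy we use, for centered $X$,
\begin{align}
h(X)=h(\gamma_K)+\tfrac12\tr\big(K^{-1}(\cov(X)-K)\big)-D(X\|\gamma_K).
\label{hD}
\end{align}

\begin{theorem}\label{thm_unstable}
Let $d=1$, $u,N_2,L>0$ and $K>K_*$, and let $n\ge4$ be an integer.
There exist $A>0$ and independent centered $X^\epsilon,Y^\epsilon$ with variances $K$ and $L$ such that, for small $\epsilon>0$,
\begin{align}
h(X^\epsilon+Y^\epsilon+Z_2)&=h(\gamma_{K+N_2+L})+O(\epsilon^{2n});
\label{sum}\\
h(X^\epsilon)-(1+u)h(X^\epsilon+Z_2)&\ge h(\gamma_K)-(1+u)h(\gamma_{K+N_2})+A\epsilon^6.
\label{diff}
\end{align}
For any prescribed $\eta>0$, they can be taken $\eta$-close to $\gamma_K$ and $\gamma_L$.
\end{theorem}
\begin{proof}
The hypothesis $K>K_*$ says that $(1+u)K^3>(K+N_2)^3$. Fix $\eta<1/3$ so small that
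\begin{align}
\beta:=\frac{1+u}{(1+\eta)(K+N_2)^3}-\frac1{(1-\eta)K^3}>0.
\end{align}
For a small $\kappa>0$, choose $B_+$ and $B_-$ that are $\eta$-close to $\gamma_1$ and have
\begin{align}
m(t)=e^{\pm\kappa t^3/6}+O(t^n).
\end{align}
This is possible because $P_0,\dots,P_{n-1}$ are linearly independent. Indeed, the linear map $f\mapsto(\int fP_j\gamma_1)_{0\le j<n}$ sends the bounded functions onto $\mathbb{R}^n$, so small vectors have uniformly small preimages.
Both $B_+$ and $B_-$ have mean $0$ and variance $1$. Set
\begin{align}
X^\epsilon:=\epsilon B_++G_{K-\epsilon^2},\qquad Y^\epsilon:=\epsilon B_-+G_{L-\epsilon^2}.
\label{XY}
\end{align}

The variable $B_++B_-$ has $m(t)=1+O(t^n)$.
By the three rules, $Q$ for $X^\epsilon+Y^\epsilon+Z_2$ is therefore a convergent power series in $\epsilon$ with no terms of degree below $2n$.
Lemma~\ref{lem_two} and \eqref{hD} give \eqref{sum}.

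Similarly, for fixed $s>0$ the variable $\epsilon B_++G_{s-\epsilon^2}$ has $Q=\kappa^2\epsilon^6/(6s^3)+O(\epsilon^8)$.
Applying Lemma~\ref{lem_two} with $s=K+N_2$ and $s=K$, we get
\begin{align}
(1+u)D(X^\epsilon+Z_2\|\gamma_{K+N_2})-D(X^\epsilon\|\gamma_K)\ge\frac{\beta\kappa^2}{12}\,\epsilon^6-O(\epsilon^8).
\end{align}
By \eqref{hD}, this proves \eqref{diff}.
\end{proof}

Taking $n\ge3T$ and replacing $\epsilon$ by $|\epsilon|^{1/3}$ gives a gain $A\epsilon^2$ and an error $O(|\epsilon|^{2T})$, for any $T>0$. This is the form stated in \cite[Theorem~2]{liu}.

\begin{corollary}\label{cor}
Let $d=1$, $u,N_2,A_2>0$ and $N_1,\Sigma_1\ge0$.
Conjecture~\ref{conj} fails whenever a best Gaussian pair has $\var(X_1)>0$ and $\var(X_1)+N_1>K_*$.
In particular, it fails if $N_1=\Sigma_1=0$, $N_2=u$, $A_2=L>1$ and $\frac{L+u}{L-1}>K_*$.
\end{corollary}
\begin{proof}
The Gaussian pair may be taken centered, with $\var(X_2)=A_2$.
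Apply Theorem~\ref{thm_unstable} with $K=\var(X_1)+N_1$, $L=A_2$ and $n=4$, and use the inputs $\epsilon B_++G_{K-N_1-\epsilon^2}$ and $Y^\epsilon$.
The second moments are unchanged, and \eqref{obj} increases by at least $A\epsilon^6-O(\epsilon^8)$.
For the last claim, when $N_2=u$ we have
\begin{align}
\frac{\partial}{\partial K}\Psi(G_K,G_L)=\frac{u\,[L+u-(L-1)K]}{2K(K+u)(K+u+L)},
\end{align}
so the best Gaussian variance is $K=\frac{L+u}{L-1}$.
\end{proof}

\section{Application: The HK Bound with Constant Powers}\label{sec_app}
For $d=1$ and constant powers $q_1,q_2$, the weighted form of the HK bound considered in \cite{cnnw}\cite{liu} is the supremum over $\mathbb{E}[X_j^2]\le q_j$ of
\begin{align}
F(X_1,X_2):=h(X_1+X_2+Z_1+Z_2)-h(Z_1)+\sup_U\Psi(X_1+Z_1,X_2\,|\,U).
\end{align}
Here $(U,X_1)$ is independent of $(X_2,Z_1,Z_2)$, and each entropy in $\Psi$ is conditioned on $U$.
Inserting Theorem~\ref{thm_main} into the argument of \cite[Theorem~4]{liu} extends that result to all noise levels.

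\begin{theorem}
Let $u,N_1,N_2,q_2>0$ with $uq_2\le N_2$. For all large $q_1$, the supremum of $F$ strictly exceeds its supremum over pairs with Gaussian $X_2$.
\end{theorem}
\begin{proof}
For Gaussian $X_2$, Theorem~\ref{thm_main} and the maximum entropy bound give $F\le\frac12\ln\frac{q_1+q_2+N_1+N_2}{N_1}$.
Now take the pair \eqref{pair} with $A_2=q_2$, and with $w$ fixed so that the right side of \eqref{gain} is some $\delta>0$.
Add $U=G_{q_1-w^2}$ to its first input.
The power constraints hold, and $F\ge\frac12\ln\frac{q_1-w^2}{N_1}+\delta$. This exceeds the previous bound when $q_1$ is large.
\end{proof}

\section{Local Gaussian Optimality below the Threshold}\label{sec_local}
Let $d\ge1$, $u,N_2>0$ and $L\succeq0$.
Following \cite{liu}, we note that $\Psi(X,Y)\le\Theta(X)$ whenever $\cov(Y)\preceq L$, where
\begin{align}
\Theta(X):=u\,h(\gamma_{\cov(X)+N_2I+L})+h(X)-(1+u)h(X+Z_2),
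\end{align}
and that $\Theta(G_K)=\Psi(G_K,G_L)$.

\begin{theorem}\label{thm_stable}
Let $K\succ0$ be a stationary point (for instance a maximizer) of $K\mapsto\Theta(G_K)$, with all eigenvalues smaller than $K_*$.
There is $\eta>0$ such that $\Theta(X)\le\Theta(G_K)$ for every centered $X$ that is $\eta$-close to $\gamma_K$.
\end{theorem}
\begin{proof}
Put $S:=K+N_2I$ and $M:=S+L$. Stationarity means
\begin{align}
K^{-1}+uM^{-1}=(1+u)S^{-1}.
\label{stat}
\end{align}
Rotate so that $K$ is diagonal. Then so are $S$ and, by \eqref{stat}, $M$.
Let $a_i>b_i\ge c_i$ be the diagonal entries of $K^{-1}$, $S^{-1}$ and $M^{-1}$.

Let $\Delta:=\cov(X)-K$. Its entries are the $m_\alpha$ with $|\alpha|=2$, and $-\eta K\preceq\Delta\preceq\eta K$.
Hence the eigenvalues of $M^{-1/2}\Delta M^{-1/2}$ lie in $[-\eta,\eta]$, and their squares sum to $\sum_{i,j}c_ic_j\Delta_{ij}^2=2\sum_{|\alpha|=2}c^\alpha m_\alpha^2/\alpha!$.
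Applying $\ln(1+x)\le x-\frac{x^2}{2(1+\eta)}$ to each of them gives
\begin{align}
h(\gamma_{M+\Delta})\le h(\gamma_M)+\frac12\tr(M^{-1}\Delta)-\frac1{2(1+\eta)}\sum_{|\alpha|=2}\frac{c^\alpha m_\alpha^2}{\alpha!}.
\end{align}
Bound $h(X)$ and $h(X+Z_2)$ by \eqref{hD} and Lemma~\ref{lem_two}, recalling that $X$ and $X+Z_2$ have the same $m_\alpha$.
The three trace terms cancel by \eqref{stat}, leaving
\begin{align}
\Theta(X)-\Theta(G_K)\le\frac12\sum_{|\alpha|\ge2}\frac{m_\alpha^2}{\alpha!}
\left[\frac{(1+u)b^\alpha}{1-\eta}-\frac{a^\alpha+uc^\alpha\mathbf{1}_{|\alpha|=2}}{1+\eta}\right].
\label{final}
\end{align}
For $|\alpha|\ge3$ we have $(1+u)b^\alpha/a^\alpha\le(1+u)\max_i(b_i/a_i)^3<1$, by the eigenvalue assumption.
For the finitely many $\alpha$ with $|\alpha|=2$, substituting $b_i=(a_i+uc_i)/(1+u)$ gives
\begin{align}
a_ia_j+uc_ic_j-(1+u)b_ib_j=\frac{u}{1+u}(a_i-c_i)(a_j-c_j)>0.
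\end{align}
So one sufficiently small $\eta$ makes every bracket in \eqref{final} negative.
\end{proof}

\begin{remark}
The threshold is sharp in every dimension, for the same notion of closeness.
In the basis above $L$ is diagonal, and \eqref{stat} forces $c_i<b_i$, that is, $L\succ0$.
If an eigenvalue of $K$ exceeds $K_*$, use \eqref{XY} in that coordinate and keep the other coordinates independent and Gaussian. By Theorem~\ref{thm_unstable}, this strictly increases $\Psi$.
\end{remark}

\section{Discussion}
The two constructions cover adjacent ranges.
With $N_1=\Sigma_1=0$, $N_2=u$ and $A_2=L$, Theorem~\ref{thm_main} applies for $0<L\le1$, where there is no Gaussian stationary point to perturb.
Corollary~\ref{cor} applies for $1<L<\frac{K_*+u}{K_*-1}$.
Above this range, Theorem~\ref{thm_stable} gives local optimality.
Our arguments do not decide global optimality there, nor Gaussian optimality for the HK region with power control.

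The Wasserstein Hessian computed in \cite{liu} is a further route to the same instability. Its conclusion that the Gaussian pair is not a local maximum also follows from \eqref{XY}, since those inputs converge to the Gaussian pair in the Wasserstein-2 distance.
We have not revisited the Hessian formula itself, or the separate results of \cite{liu} on power control, convex bodies and the amended conjecture.

\end{document}
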